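\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Mbar}{\overline M}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Enumerative geometry of blow-ups of $\PP^2$]
{A short proof of the enumerativity theorem for blow-ups of $\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The genus $0$ Gromov-Witten invariants of a rational surface can be
computed from the associativity of the quantum product. Whether the
resulting numbers count curves is a separate question. They are defined by
a virtual class, to which reducible curves and multiple covers might
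contribute, and a curve with a cusp might be counted more than once.

Let $X_r$ be the plane blown up at $r$ general points, and consider a class
$dH-\sum a_iE_i$ with $d>0$, all $a_i\ge0$, and $n=3d-1-\sum a_i\ge0$.
G\"ottsche and Pandharipande proved that its invariant is the number of
rational curves through $n$ general points, and that these curves are
immersed, provided that $n>0$ or that some $a_i$ is $1$ or $2$
[G-P, Theorem 4.1]. The purpose of this paper is to give a short proof of
their theorem.

The main issue is to exclude cusps. We do this by counting the zeros of a
polynomial. Take the points to have algebraically independent coordinates,
parametrize the plane curve by a triple $f(t)$ of polynomials, and let
$\delta$ be a derivation of the field $\C$ which moves one point and fixes
the others. The determinant
$$\det(f,f',\delta f)$$
has degree at most $3d-2$. It vanishes at the fixed points, and each cusp
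forces an additional zero. Moving a simple point of the curve produces one
nonzero determinant. Moving a double point, of any type, produces two
independent ones. In both cases there is no room for an additional zero.

This count (Lemma \ref{cusp}) takes the place of Lemmas 4.5--4.9 of [G-P].
We need no preliminary finiteness result, no degenerations along a complete
family of blow-ups to control singularities on the exceptional curves, no
study of the associated ruled surface, and no comparison of normal sheaves.
The cases $n=0$ and $n>0$ are treated together, without quantum cohomology.
The proof occupies section \ref{moduli}. Section \ref{rec} is a supplement,
in which the other theorem of [G-P], the recursion for the invariants, is
recovered.

Two steps are retained from [G-P] in condensed form. One is the
specialization of the points to a cubic (Lemma \ref{cubic}), credited there
to Koll\'ar and to Caporaso and Harris. We follow the version for plane
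curves in [dF, Proposition 2.4]. The other is the degree count which
excludes reducible curves (Lemma \ref{irred}). The idea of moving a single
point appears in [E-L], [X], and [G-P, Lemma 4.9], the last of which is
attributed to Koll\'ar. Our determinant is an explicit form of the principle
of Arbarello and Cornalba that a moving curve gives a section of its normal
sheaf modulo torsion ([A-C], see [D-S, section 2]). The arguments closest to
Lemma \ref{cusp} are [dF, Theorem 2.5] and [K-S-S, Theorem 2.1], where both
directions of motion of a singular point are used to bound the
self-intersection of a curve. For Del Pezzo surfaces, enumerativity is also
treated in [I-K-S].

\section{Notation and Background material}

We work over $\C$. A rational curve is always reduced and irreducible. An
immersion is a map whose differential is everywhere injective.

Let $X_r$ be the blow-up of $\PP^2$ at distinct points $x_1,\dots,x_r$, with
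line class $H$ and exceptional curves $E_i$. For $\alpha=(a_1,\dots,a_r)$,
write
$$\beta=(d,\alpha)=dH-\sum a_iE_i,\qquad
n=n_\beta=-K_{X_r}\cdot\beta-1=3d-1-\sum a_i.$$
Suppose $n\ge0$. The stack $\Mbar=\Mbar_{0,n}(X_r,\beta)$ of $n$-pointed
genus $0$ stable maps is proper and carries a virtual class of dimension
$2n$. If $\rho:\Mbar\to X_r^n$ is the evaluation map, the Gromov-Witten
invariant $N_\beta=N_{d,\alpha}$ is given by
\begin{equation}\label{def}
\rho_*[\Mbar]^{\mathrm{vir}}=N_\beta\,[X_r^n].
\end{equation}
It does not depend on the position of the $x_i$. Two standard facts will be
used.
\begin{enumerate}
\item[(A)] Let $V_d$ be the closure of the set of rational curves in the
projective space of plane curves of degree $d$. Every irreducible component
of a member of $V_d$ is rational. (This follows from the properness of
$\Mbar_{0,0}(\PP^2,d)$, see [F-P].)
\item[(B)] The maps $\mu$ with $H^1(\mu^*T_{X_r})=0$ form a smooth open
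substack of $\Mbar$ of dimension $2n$, on which the virtual class is the
usual fundamental class [B], [B-F]. At a map with domain $\PP^1$ and divisor
of markings $Z$, the tangent space is
$H^0(\mu^*T_{X_r}/T_{\PP^1}(-Z))$, and $d\rho$ is evaluation along $Z$.
\end{enumerate}

A configuration of points $x_i=(u_i,v_i)\in\A^2\subset\PP^2$, $1\le i\le s$,
is called \emph{generic} if its $2s$ coordinates are algebraically
independent over $\Q$. Generic configurations are Zariski dense in
$(\PP^2)^s$. By completing the coordinates to a transcendence basis of $\C$,
one sees that the field automorphisms of $\C$ permute the generic
configurations transitively, and that the derivations
$\partial/\partial u_1$, $\partial/\partial v_1$ of
$\Q(u_1,v_1,\dots,u_s,v_s)$ extend to derivations of $\C$. The word
\emph{general} refers, as usual, to a dense Zariski open set.

\section{Moduli Analysis}\label{moduli}

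\subsection{Results}
We prove Theorem 4.1 of [G-P] in the following form.

\begin{thm}\label{main}
Let $\beta=(d,\alpha)$ have $d>0$, all $a_i\ge0$, and $n=n_\beta\ge0$.
Assume that $n>0$ or that some $a_i$ lies in $\{1,2\}$. For general points
$x_1,\dots,x_r,p_1,\dots,p_n$, there are exactly $N_\beta$ genus $0$ stable
maps to $X_r$ of class $\beta$ whose image contains $p_1,\dots,p_n$. Each is
an immersion of $\PP^1$, birational onto its image, and remains an immersion
after composition with $X_r\to\PP^2$.
\end{thm}

The points $x_i$ and $p_j$ play the same role in the plane. We first prove
two inequalities for plane curves, and then pass to stable maps.

\subsection{Plane Curves Through Generic Points}
In the next two lemmas, $x_1,\dots,x_s$ is a generic configuration, $D$ is a
rational plane curve of degree $d$, and $m_i=\mult_{x_i}D$.

\begin{lem}\label{cubic}
$\sum m_i\le 3d-1$.
\end{lem}

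\begin{proof}
Consider the tuples $(y_1,\dots,y_s)\in(\PP^2)^s$ for which some $D'\in V_d$
has $\mult_{y_i}D'\ge m_i$ for all $i$. They form a closed set, as $V_d$ is
projective. This set is stable under the automorphisms of $\C$ and contains
one generic configuration. It therefore contains them all, and so equals
$(\PP^2)^s$.

Suppose $\sum m_i\ge3d$, with say $m_1>0$. On a nonsingular cubic $\Gamma$,
choose distinct points $y_i$ with
$\cO_\Gamma(\sum m_iy_i)\not\cong\cO_\Gamma(d)$. (Once the other points are
chosen, only finitely many $y_1$ are excluded.) By (A), the corresponding
curve $D'$ does not contain $\Gamma$. So $D'|_\Gamma$ is a divisor of degree
$3d$ containing $\sum m_iy_i$. The two divisors must be equal, contrary to
the choice of the $y_i$.
\end{proof}

Let $f:\PP^1\to\PP^2$ be the normalization of $D$. Let $e_z$ be the order of
vanishing of $df$ at $z$, and let $e=\sum_z e_z$. Thus $f$ is an immersion
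exactly when $e=0$.

\begin{lem}\label{cusp}
If $m_1>0$, then
$$e+\min(m_1,2)+\sum_{i\ge2}m_i\le 3d-1.$$
\end{lem}

\begin{proof}
Choose a coordinate $t$ on $\PP^1$ such that $e_\infty=0$ and $f(\infty)$ is
not one of the $x_i$. Write $f=(f_0,f_1,f_2)=f_0\cdot(1,u,v)$, where the
$f_j\in\C[t]$ have degree at most $d$ and no common zero.

Fix extensions of $\partial/\partial u_1$ and $\partial/\partial v_1$ to
$\C$, and let $\Delta$ be their $\C$-linear span. Each $\delta\in\Delta$
kills $u_i$ and $v_i$ for $i\ge2$, and
$\delta\mapsto\delta x_1=(\delta u_1,\delta v_1)$ identifies $\Delta$ with
$\C^2$. Extend $\delta$ to $\C(t)$ by $\delta t=0$, so that it acts on
polynomials through their coefficients. With a prime denoting $d/dt$, set
$$W_\delta=\det(f,f',\delta f)=f_0^3\,(u'\,\delta v-v'\,\delta u).$$
This polynomial depends linearly on $\delta$. Its degree is at most $3d-2$,
because the minors $f_jf_k'-f_kf_j'$ have degree at most $2d-2$.

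\smallskip
\emph{Step 1: all the $W_\delta$ are divisible by one polynomial of degree
$e+\sum_{i\ge2}m_i$.}
At any $z\in\C$, the minors vanish to order at least $e_z$, and hence so
does $W_\delta$. Suppose now that $f(z)=x_i$ with $i\ge2$. Let $m$ be the
multiplicity of this branch, that is, the smaller of the orders of $u-u_i$
and $v-v_i$ at $z$. The derivation
$$\tilde\delta=\delta+(\delta z)\frac{d}{dt}$$
preserves the local ring at $z$ and kills $t-z$, $u_i$, and $v_i$. Hence
$\tilde\delta u$ and $\tilde\delta v$ are divisible by $(t-z)^m$, and
$$u'\,\delta v-v'\,\delta u=u'\,\tilde\delta v-v'\,\tilde\delta u$$
vanishes to order at least $e_z+m$. The multiplicities of the branches at
$x_i$ add up to $m_i$, so the claim follows.

\smallskip
\emph{Step 2: the $W_\delta$ form a space of dimension at least
$\min(m_1,2)$.}
Let $F$ be the irreducible affine equation of $D$, scaled so that one
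coefficient is $1$. Let $F^\delta$ be obtained by applying $\delta$ to the
coefficients. From $F(u,v)=0$ we get
$$F_u\,u'+F_v\,v'=0,\qquad F_u\,\delta u+F_v\,\delta v+F^\delta(u,v)=0.$$
Suppose $W_\delta=0$. Then $(\delta u,\delta v)$ is a multiple of
$(u',v')\neq0$, so $F^\delta$ vanishes on $D$ and is a constant multiple of
$F$. The coefficient equal to $1$ shows that $F^\delta=0$. Thus $D$ is
defined over the subfield $\ker\delta\subset\C$, which is algebraically
closed since the characteristic is $0$.

If $m_1\ge2$, then $x_1$ is one of the finitely many singular points of $D$.
Its coordinates therefore lie in $\ker\delta$, and $\delta x_1=0$. If
$m_1=1$, applying $\delta$ to $F(x_1)=0$ shows that $\delta x_1$ is tangent
to $D$. So the kernel of $\delta\mapsto W_\delta$ is zero in the first case
and has dimension at most $1$ in the second.

\smallskip
The two steps give $\min(m_1,2)$ independent polynomials of degree at most
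$3d-2-e-\sum_{i\ge2}m_i$. The inequality follows.
\end{proof}

\begin{cor}\label{plane}
Fix $d$ and $s$, and let $x_1,\dots,x_s$ be general. Every rational plane
curve of degree $c\le d$, with multiplicities $m_i$ at the $x_i$, has the
following properties.
\begin{enumerate}
\item[(i)] $\sum m_i\le3c-1$.
\item[(ii)] If equality holds and some $m_i$ lies in $\{1,2\}$, then the
normalization $\PP^1\to\PP^2$ is an immersion.
\end{enumerate}
\end{cor}

\begin{proof}
For generic points, (i) is Lemma \ref{cubic}. In (ii) we may assume
$m_1\in\{1,2\}$, and Lemma \ref{cusp} gives $e=0$. Maps $\PP^1\to\PP^2$ of
degree at most $d$ form a family of finite type, so by Chevalley's theorem
the configurations for which (i) or (ii) fails form a constructible set.
This set misses the generic configurations, which are dense. It thus
contains no nonempty open set, and so lies in a proper closed subset.
\end{proof}

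\subsection{Stable Maps}
Let $\beta=(d,\alpha)$ be any class with $n=n_\beta\ge0$. Let
$x_1,\dots,x_r,p_1,\dots,p_n$ be distinct points satisfying Corollary
\ref{plane} with $s=r+n$. A \emph{solution} is an unpointed genus $0$ stable
map to $X_r$ of class $\beta$ whose image contains the $p_j$. Write
$p=(p_1,\dots,p_n)\in X_r^n$.

\begin{lem}\label{irred}
Let $\mu:C\to X_r$ be a solution or a point of $\rho^{-1}(p)$. Then
$C\cong\PP^1$, the map $\mu$ is birational onto its image, and the image is
nonsingular at each $p_j$. In particular, forgetting the markings is a
bijection from $\rho^{-1}(p)$ to the set of solutions.
\end{lem}

\begin{proof}
Consider the additive function
$$\lambda(D)=-K_{X_r}\cdot D-\sum_j\mult_{p_j}D$$
on effective divisors. Every component $D$ of $\mu(C)$ has $\lambda(D)\ge1$.
This is clear if $D=E_i$, and otherwise it is Corollary \ref{plane}(i). On
the other hand, $\lambda(\mu_*[C])\le(n+1)-n=1$. Therefore $\mu_*[C]$ is
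reduced and irreducible, with multiplicity $1$ at each $p_j$. So one
component of $C$ maps birationally and all others are contracted.

If $C$ were reducible, its dual tree would have at least two leaves, and one
of them would be contracted. That component would carry one node and, the
$p_j$ being distinct, at most one marking. This violates stability.
\end{proof}

\begin{lem}\label{count}
If all solutions are immersions, then their number is $N_\beta$.
\end{lem}

\begin{proof}
Let $\mu:\PP^1\to X_r$, with divisor of markings $Z$, be a point of
$\rho^{-1}(p)$. Being birational onto its image, it has no nontrivial
automorphisms. Its normal bundle $L=\mu^*T_{X_r}/T_{\PP^1}$ is a line bundle
of degree $n-1\ge-1$, so $H^1(\mu^*T_{X_r})=0$. By (B), $\Mbar$ is smooth of
dimension $2n$ at this point, and
$$\ker d\rho=H^0(L(-Z))=H^0(\cO_{\PP^1}(-1))=0.$$
Thus $\rho$ is \'etale along $\rho^{-1}(p)$. Since $\rho$ is proper, there
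is a neighborhood of $p$ over which $\rho$ is a finite \'etale cover
(possibly empty) and the virtual class is the fundamental class. By
\eqref{def}, the degree of this cover is $N_\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{irred}, the solutions are the normalized strict transforms of
the rational plane curves of degree $d$ with multiplicities
$$a_1,\dots,a_r,\underbrace{1,\dots,1}_{n}$$
at $x_1,\dots,x_r,p_1,\dots,p_n$. These multiplicities add up to $3d-1$, and
by hypothesis one of them is $1$ or $2$. By Corollary \ref{plane}(ii), the
composite $\PP^1\to X_r\to\PP^2$ is an immersion for every solution. Hence
every solution is an immersion, and by Lemma \ref{count} there are exactly
$N_\beta$ of them. \qed

\section{Recursions and Further Classes}\label{rec}

\subsection{The recursion}
We now recover [G-P, Theorem 3.6]. The relations come from associativity,
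just as they do there. The properties called (P1)--(P5), which are deduced
from the relations in [G-P], can mostly be read off from section
\ref{moduli}.

If $N_\beta\ne0$, then $\rho$ is surjective, and Lemma \ref{irred} shows
that $\beta$ is the class of an irreducible curve. This gives (P1) and (P2):
\begin{equation}\label{van}
N_\beta=0\quad\text{unless $\beta$ is some $E_i$, or $d>0$ and
$0\le a_i\le d$ for all $i$.}
\end{equation}
Lemma \ref{count} gives the initial values $N_H=N_{E_i}=1$. Relabeling the
points shows that $N_{d,\alpha}$ is symmetric in the $a_i$, which is (P3).

Let $I_\beta$ denote the genus $0$ invariants with arbitrary insertions, and
let $T_l$, $T^l$ be dual bases of $H^*(X_r)$. Associativity [K-M], [B] says
that
$$\sum_{\substack{\beta_1+\beta_2=\beta\\k_1+k_2=k}}\ \sum_l\binom{k}{k_1}
I_{\beta_1}(\gamma_1,\gamma_2,\pt^{k_1},T_l)\,
I_{\beta_2}(\gamma_3,\gamma_4,\pt^{k_2},T^l)$$
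is symmetric in $\gamma_1,\dots,\gamma_4$. Put $d_j=\beta_j\cdot H$,
$n_1=n_{\beta_1}$, and $w=N_{\beta_1}N_{\beta_2}(\beta_1\cdot\beta_2)$.
Take $(\gamma_1,\dots,\gamma_4)=(H,H,\pt,\pt)$ and $k=n-3\ge0$. Exchanging
$\gamma_2$ with $\gamma_3$ and using the divisor axiom gives
\begin{equation}\label{Rm}
N_\beta=\sum_{\beta_1+\beta_2=\beta}
w\left(d_1d_2\binom{n-3}{n_1-1}-d_1^2\binom{n-3}{n_1}\right).
\end{equation}
For $d>0$, the insertions $(H,H,E_i,E_i)$ in the class $\beta+E_i$, with
$k=n\ge0$, give in the same way
\begin{equation}\label{Ri}
\begin{split}
d^2a_iN_\beta={}&\bigl(d^2-(a_i-1)^2\bigr)N_{\beta+E_i}\\
&+\sum_{\beta_1+\beta_2=\beta+E_i}
w\,(d_1d_2b_1b_2-d_1^2b_2^2)\binom{n}{n_1},
\end{split}
\end{equation}
where $b_j=\beta_j\cdot E_i$. Both sums run over classes with $d_j>0$ and
$n_{\beta_j}\ge0$. Indeed, the splittings with some $\beta_j=0$ produce the
terms $N_\beta$ in \eqref{Rm} and $N_{\beta+E_i}$ in \eqref{Ri}. By
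\eqref{van}, the other splittings with some $d_j=0$ involve an exceptional
class. The only one which contributes is $(\beta_1,\beta_2)=(\beta,E_i)$,
and it produces the left side of \eqref{Ri}.

These relations and the initial values determine all the invariants. For
$n\ge3$, \eqref{Rm} lowers the degree. For $n<3$, $d>0$, and $\beta\ne H$,
some $a_i$ is nonzero, and every invariant on the right of \eqref{Ri} has
either lower degree, or the same degree and larger $n$.

It remains to check (P4) and (P5):
$$N_{d,(\alpha,0)}=N_{d,\alpha},\qquad\text{and}\qquad
N_{d,(\alpha,1)}=N_{d,\alpha}\ \text{ if } n>0.$$
By \eqref{van} and the initial values, we may assume $d>0$ and all
$a_i\ge0$. If $n>0$, Theorem \ref{main} shows that $N_{d,\alpha}$ and
$N_{d,(\alpha,1)}$ count the same finite set of plane curves. The number
$N_{d,(\alpha,0)}$ counts those which miss one more general point, that is,
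all of them. If $n=0$, choose $i$ with $a_i>0$ and compare \eqref{Ri} on
$X_r$ and on $X_{r+1}$. The first terms agree by the case $n=1$, and the
sums agree by \eqref{van} and induction on $d$.

\subsection{Further classes}
For $r\le8$, the hypothesis on $n$ and the $a_i$ in Theorem \ref{main} is
not needed for enumerativity [G-P, Lemma 4.10]. To see this, let $n=0$ and
suppose a solution exists. Its image has arithmetic genus $(\beta^2+1)/2$.
As $K_{X_r}^2=9-r>0$, the Hodge index theorem gives $\beta^2\le1$, with
equality only for $\beta=-K_{X_8}$. Theorem \ref{main} covers that class. In
all other cases the images of the solutions are nonsingular, and Lemma
\ref{count} applies.

For arbitrary $r$, $n=0$, and generic points, Lemma \ref{cusp} gives
$e\le a_i-2$ whenever $a_i\ge2$. In the two degree $11$ classes left open in
[G-P], namely $(11,(5,3^9))$ and $(11,(4^2,3^8))$, a rational curve
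therefore has at most one singular branch, of multiplicity $2$. The argument
does not decide whether such a branch occurs.

\end{document}
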